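\documentclass{llncs}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\title{Strictly-Convex Drawings of $3$-Connected Planar Graphs from a Single Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Bekos, Gronemann, Montecchiani and Symvonis showed that every $3$-connected planar graph with $n$ vertices has a strictly-convex drawing on a $2(n-1)\times(5n^3-4n^2)$ grid, computable in linear time. We give a short proof that uses only a canonical order. We inscribe each inner face in a triangle with sides of slopes $0$ and $\pm1$, and one polynomial map then bends the sides of all these triangles outwards. A variant yields an $O(n)\times O(n^2)$ grid, whose area is asymptotically optimal.
\end{abstract}

\section{Introduction}

Planar graphs with $n$ vertices have planar straight-line drawings on $O(n)\times O(n)$ grids~\cite{FPP,Schnyder}. For $3$-connected graphs, all faces can be made convex within the same bound~\cite{CK,Felsner,Kant}. More room is needed for \emph{strictly-convex} drawings, in which angles of $\pi$ are forbidden as well: a strictly-convex grid polygon with $k$ corners has area $\Omega(k^3)$~\cite{Andrews}, so a wheel already requires area $\Omega(n^3)$.

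Chrobak, Goodrich and Tamassia~\cite{CGT} announced strictly-convex drawings on an $O(n^3)\times O(n^3)$ grid. Rote~\cite{Rote} obtained $O(n^{7/3})\times O(n^{7/3})$, and B\'ar\'any and Rote~\cite{BR} obtained area $O(n^4)$ with large constants. Bekos, Gronemann, Montecchiani and Symvonis~\cite{BGMS} reached the grid size $2(n-1)\times(5n^3-4n^2)$ with the simplest construction known to us. They take Kant's convex drawing~\cite{Kant}, apply a convex function to its $y$-coordinates, and then move each horizontal chain onto its own parabola. Planarity and the angles are examined after each of the two steps, and the outer face is handled with dummy vertices.

\myparagraph{Our contribution.} We give a simpler proof of the theorem of~\cite{BGMS}. It also lowers the height and allows the outer face to be prescribed.

\begin{theorem}\label{thm:main}
Given a $3$-connected plane graph with $n$ vertices, one can compute in $O(n)$ time a strictly-convex drawing of it on an integer grid of size $2(n-1)\times(4n^3-4n^2)$, and hence on one of size $2(n-1)\times(5n^3-4n^2)$.
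\end{theorem}

The idea is that a function $F(x,y)$ such as $2y^2-x^2$ is concave along horizontal lines but convex along lines of slope $\pm1$. Where $F$ increases with $y$, the map $(x,y)\mapsto(x,F(x,y))$ therefore turns every downward-pointing triangle with these slopes into a strictly-convex region (Fig.~\ref{fig:idea}). A face inscribed in such a triangle becomes a strictly-convex polygon, so none of its angles has to be examined. The initial placement need not even be planar, because planarity follows at the end from the orientation of the faces. In particular, we do not rely on the correctness of any earlier drawing algorithm.

A second choice of $F$ gives the optimal area, which to our knowledge is new. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cubic}
Given a $3$-connected planar graph with $n$ vertices, one can compute in $O(n)$ time a strictly-convex drawing of it on an integer grid of size $4n\times42n^2$.
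\end{theorem}

Several ingredients come from earlier work. Our placement is a reduced form of the shift method~\cite{FPP,Kant}, with shifts postponed as in~\cite{CP}. The valley shape of the lower boundary of a face is known from~\cite{BGMS,CK,Kant}. Our triangles are a weak form of the enclosing triangles of Felsner's drawings~\cite{Felsner}. These are used by B\'ar\'any and Rote~\cite{BR}, who remark that a weak form also arises in~\cite{CK}. Lifting by a convex function of $y$ and putting chains on parabolas are the two steps of~\cite{BGMS}. What we add is a single map, depending on both coordinates, that bends whole triangles.

\myparagraph{Paper structure.} Section~\ref{sec:prelim} recalls two standard tools, and Section~\ref{sec:place} constructs the placement. Section~\ref{sec:alg} proves both theorems. Section~\ref{sec:concl} lists open problems.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.5]
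\draw[dashed] (0,0)--(4,4)--(-4,4)--cycle;
\draw[fill=black!10] (-3,3)--(-1,1)--(2,2)--(3,3)--(2,4)--(-2,4)--cycle;
\draw[ultra thick] (-1,1)--(2,2);
\foreach \x/\y in {-3/3,-2/2,-1/1,2/2,3/3,2/4,0/4,-2/4} \fill (\x,\y) circle (3.5pt);
\draw[->] (4.7,2)--(6.3,2);
\begin{scope}[xshift=11cm]
\draw[dashed] (-4,2) parabola bend (0,0) (4,2);
\draw[dashed] (-4,2) parabola bend (0,4) (4,2);
\draw[fill=black!10] (-3,1.125)--(-2,0.5)--(-1,0.125)--(2,0.5)--(3,1.125)--(2,3.5)--(0,4)--(-2,3.5)--cycle;
\draw[ultra thick] (-1,0.125)--(2,0.5);
\foreach \x/\y in {-3/1.125,-2/0.5,-1/0.125,2/0.5,3/1.125,2/3.5,0/4,-2/3.5} \fill (\x,\y) circle (3.5pt);
\end{scope}
\end{tikzpicture}
\caption{A framed face with its hinge in bold, and its image under $(x,y)\mapsto(x,2y^2-x^2)$, scaled vertically.}
\label{fig:idea}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

\textbf{Placements and drawings.} A \emph{plane graph} comes with a planar embedding and an outer face. A \emph{placement} assigns a point $(x_v,y_v)$ to each vertex $v$ and draws the edges as segments, which may overlap or cross. It lies on a $W\times H$ \emph{grid} if all coordinates are integers, the $x$-coordinates differ by at most $W$, and the $y$-coordinates by at most $H$. A \emph{strictly-convex drawing} is a planar placement in which every face, including the outer one, is bounded by a strictly-convex polygon.

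Orient the boundary cycle of each face, including the outer one, counterclockwise in the given embedding. A face is \emph{good} in a placement if this cycle is drawn as a simple, counterclockwise, strictly-convex polygon. Criteria like the following are well known (see, e.g.,~\cite{DLPT}); we include the usual proof.

\begin{lemma}\label{le:planar}
If all faces of a $2$-connected plane graph are good in a placement, then the placement is a strictly-convex drawing with the given embedding.
\end{lemma}
\begin{proof}
Let $D$ be the closed disk bounded by the outer cycle in the embedding. Extend the placement to a continuous map $\varphi\colon D\to\mathbb R^2$ that sends each closed inner face homeomorphically onto its polygon. Call a point \emph{generic} if it lies on no drawn edge. The winding numbers of the inner polygons around a generic point add up to that of the outer polygon, because inner edges cancel. Hence a generic point has at most one preimage.

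If $q$ is interior to $D$, then the image of any neighborhood of $q$ contains a disk around $\varphi(q)$. Indeed, the two polygons at an inner edge lie on opposite sides of it, and the angles at an inner vertex follow one another counterclockwise through at least one full turn. Now suppose that $\varphi(q)=\varphi(q')$ with $q\ne q'$. As the outer polygon is simple, we may assume that $q$ is interior. Take disjoint neighborhoods $U$ of $q$ and $U'$ of $q'$. Then $\varphi(U')$ contains generic points arbitrarily close to $\varphi(q)$, so one of them also lies in $\varphi(U)$, a contradiction. Thus $\varphi$ is injective.\qed
\end{proof}

\myparagraph{Canonical order.} Let $G$ be a $3$-connected plane graph with $n$ vertices, and let $B$ be a counterclockwise path from $v_1$ to $v_2$ on its outer cycle. Consider a partition of the vertices into induced paths $P_0=B,P_1,\dots,P_m=\{v_n\}$. Let $G_k$ be the subgraph induced by $P_0\cup\dots\cup P_k$. A \emph{successor} of a vertex is a neighbor in a later path. The partition is a \emph{canonical order with base $B$} if the outer face of each $G_k$ is bounded by $B$ and a path $C_k$ from $v_1$ to $v_2$, the \emph{contour}, such that $C_0=B$ and the following hold.
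\begin{itemize}
\item For $k\ge1$, the path $P_k=(z_1,\dots,z_p)$ has at least two neighbors in $G_{k-1}$, all on $C_{k-1}$. If $w$ is the first and $w'$ the last of them, then $C_k$ arises from $C_{k-1}$ by replacing the part from $w$ to $w'$ with $w,z_1,\dots,z_p,w'$.
\item If $p>1$, then $(w,z_1)$ and $(z_p,w')$ are the only edges between $P_k$ and $G_{k-1}$.
\item Every vertex other than $v_n$ has a successor.
\end{itemize}
Kant~\cite{Kant} proved that such an order exists, and can be found in $O(n)$ time, if $B$ is a single edge and $v_n$ is the other neighbor of $v_1$ on the outer cycle.

The same then holds if $B$ is the outer cycle minus one vertex $v_n$. If this path has more than one edge, add $(v_1,v_2)$ so that it closes an inner face with $B$. This edge is new, since facial cycles of $G$ have no chords. In Kant's order for the resulting graph, $G_1$ is a cycle through $(v_1,v_2)$ with empty interior, so it bounds the new face. Merge $P_0$ with $P_1$ and delete the added edge.

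Any two consecutive neighbors $s,s'$ of $P_k$ along $C_{k-1}$ give one new inner face of $G_k$. Its \emph{lower path} is the part of $C_{k-1}$ from $s$ to $s'$, its \emph{upper path} is $s,z_1,\dots,z_p,s'$, and its \emph{roof} is $z_1,\dots,z_p$. Its counterclockwise boundary is the lower path followed by the reversed roof. We direct all contours from $v_1$ to $v_2$, and call $x_v-x_u$ the \emph{width} of a contour edge $(u,v)$.

\section{A Placement with Framed Faces}\label{sec:place}

Fix a canonical order of $G$. Write $N=n-1$, $\sigma=x+y$ and $\tau=x-y$.

\begin{definition}\label{def:frame}
An inner face is \emph{framed} in a placement if there are numbers $a,b,c$ and an edge of its lower path, its \emph{hinge}, such that:
\begin{itemize}
\item all its vertices lie in the triangle given by $\sigma\ge a$, $\tau\le b$ and $y\le c$;
\item the lower path lies on the side $\sigma=a$ up to the tail of the hinge, and on the side $\tau=b$ from the head of the hinge on;
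\item its vertices on the side $y=c$ are exactly those of the roof;
\item $x$ strictly increases along the lower path and along the roof.
\end{itemize}
\end{definition}

\myparagraph{Stretching.} Suppose that all inner faces of $G_k$ are framed. We \emph{stretch} an edge $e_0$ of $C_k$ by $d>0$ as follows. As long as $e_i$ is not in $B$, it lies on the upper path of exactly one inner face $f_i$; let $e_{i+1}$ be the hinge of $f_i$. The faces $f_i$ get strictly older, so we end at an edge $e_j$ of $B$. Add $d$ to the widths of $e_0,\dots,e_j$, and keep all other edge vectors and the position of $v_1$. Note that $e_0$ is the only widened edge of $C_k$, and $e_j$ is the only one of $B$.

\begin{lemma}\label{le:stretch}
Stretching yields a placement in which all inner faces are framed, with the same hinges. Each vertex moves horizontally by a multiple of $d$.
\end{lemma}
\begin{proof}
Each $f_i$ has one widened edge on its upper path and one on its lower path, and the other inner faces have none. So the edge vectors still sum to zero around every inner face, hence around every cycle, and they define a placement. Up to a translation, $f_i$ changes as follows: the lower path after the hinge and a (possibly empty) final part of the roof move right by $d$. Thus $f_i$ is framed with $b+d$ in place of $b$.\qed
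\end{proof}

\begin{lemma}\label{le:place}
For $k=0,\dots,m$, there is a placement $\Gamma_k$ of $G_k$ on integer points with $x+y$ even such that:
\begin{enumerate}
\item[(i)] every inner face is framed;
\item[(ii)] $B$ runs left to right along the $x$-axis from $0$ to $2(|V(G_k)|-1)$, and all other vertices have $y\ge1$;
\item[(iii)] the edges of $C_k$ have positive width and slope $0$ or $\pm1$;
\item[(iv)] every vertex of $C_k$ with a successor in $G_k$ has a strictly higher neighbor along $C_k$.
\end{enumerate}
Moreover, $\Gamma_m$ lies in $[0,2N]\times[0,N]$.
\end{lemma}
\begin{proof}
For $\Gamma_0$, place $B$ at $(0,0),(2,0),(4,0),\dots$. Now let $\Gamma_{k-1}$ be given, and let $w$ and $w'$ be the first and last neighbors of $P_k=(z_1,\dots,z_p)$ on $C_{k-1}$.

Consider the lower path of a new face. Each of its interior vertices has all its neighbors in $G_{k-1}$, including a successor. By~(iv), a non-descending edge of this path can only be followed by an ascending one. Choose as hinge the first non-descending edge, or the last edge if all edges descend. The edges before the hinge then have slope $-1$, and those after it have slope $+1$.

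Stretch the hinge of any one new face by $2p$. Then put $z_1,\dots,z_p$ from left to right, two units apart, at height
\[
h=\tfrac12\bigl(\sigma(w')-\tau(w)\bigr)-p+1,
\]
so that $\tau(z_1)=\tau(w)$ and hence $\sigma(z_p)=\sigma(w')$. These are integer points with $x+y$ even. Both $\sigma$ and $\tau$ are non-decreasing along $C_{k-1}$, and both grow by at least $2p$ along the stretched edge. So every vertex $u$ of $C_{k-1}$ from $w$ to $w'$ inclusive satisfies
\[
2y_u=\sigma(u)-\tau(u)\le\sigma(w')-\tau(w)-2p<2h .
\]
In particular, $(w,z_1)$ ascends with slope $1$ and $(z_p,w')$ descends with slope $-1$. This gives (ii) and (iii). It also gives (iv), because $w$ and $w'$ are the only vertices of $C_k$ that gain a successor or change a contour neighbor.

The old faces remain framed by Lemma~\ref{le:stretch}. For a new face with lower path from $s$ to $s'$, take $a=\sigma(s)$, $b=\tau(s')$ and $c=h$. It only remains to check that its vertices satisfy $\sigma\ge a$ and $\tau\le b$. For the lower path, this follows from monotonicity along $C_{k-1}$. If $p>1$, the upper path is part of $C_k$, along which $\sigma$ and $\tau$ are non-decreasing too. If $p=1$, then $\sigma(z_1)=\sigma(w')\ge a$ and $\tau(z_1)=\tau(w)\le b$. This proves~(i).

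Finally, every vertex lies on some contour, and contour edges only get wider. So in $\Gamma_m$ it lies on a left-to-right path from $(0,0)$ to $(2N,0)$ with slopes in $[-1,1]$. Together with~(ii), this gives the last claim.\qed
\end{proof}

\section{Algorithm Description}\label{sec:alg}

The algorithm computes $\Gamma_m$ and applies one map of the form $\Phi(x,y)=(x,F(x,y))$ to its vertices, where $F$ is a polynomial.

\subsection{Bending a face}

\begin{lemma}\label{le:bend}
Let $\lambda\le c$ be a convex piecewise linear function on a compact interval $I$, and let $R=\{(x,y): x\in I,\ \lambda(x)\le y\le c\}$. Suppose that $F_y>0$ on $R$, that $F$ is strictly convex along each segment of the graph of $\lambda$, and that $F$ is strictly concave along $y=c$. Consider a polygon whose vertices are distinct points of $R$, running first from left to right on the graph of $\lambda$ and then from right to left on $y=c$. Their images under $\Phi$ form a counterclockwise strictly-convex polygon.
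\end{lemma}
\begin{proof}
Since $F_y>0$, the map $\Phi$ sends $R$ bijectively onto the region above the graph of $L(x)=F(x,\lambda(x))$ and below the graph of the strictly concave function $U(x)=F(x,c)$. The function $L$ is strictly convex: it is so on each piece of $\lambda$, and at a breakpoint its derivative $F_x+F_y\lambda'$ jumps upwards. Hence $\Phi(R)$ is convex, and all points of the two graphs are extreme points of it. The images of the vertices are thus distinct extreme points in counterclockwise order.\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take a canonical order whose base $B$ is the outer cycle minus one vertex $v_n$. Translate $\Gamma_m$ to the left by $N$, so that it lies in $Q=[-N,N]\times[0,N]$. The final contour is $v_1,v_n,v_2$, so $v_n$ is at $(0,N)$ by (ii) and (iii). Apply $\Phi$ with
\[
F(x,y)=(1-2y)\,\frac{x(x-1)}2+3ny^2+n^2y .
\]

\myparagraph{Inner faces.} Since $F_{xx}=1-2y$, the function $F$ is strictly convex along $y=0$ and strictly concave along $y=c$ for every $c\ge1$. On $Q$ we also have
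\begin{align*}
F_y&=n^2+6ny-x(x-1)\ \ge\ n^2-N(N+1)>0,\\
F_{xx}\pm2F_{xy}+F_{yy}&=1-2y\pm2(1-2x)+6n\ \ge\ 6n-6N-1>0 .
\end{align*}
The second line says that $F$ is strictly convex along segments of slope $\pm1$ in $Q$. For an inner face framed by $a,b,c$, we have $1\le c\le N$. Let
\[
\lambda(x)=\max\{0,\ a-x,\ x-b\},\qquad I=\{x\in[-N,N]:\lambda(x)\le c\}.
\]
Then $R\subseteq Q$. By Definition~\ref{def:frame}, the vertices of the lower path lie on the graph of $\lambda$, and those of the roof lie on the top side of $R$, all distinct and in the required order. By Lemma~\ref{le:bend}, the face becomes good.

\myparagraph{Outer face.} The vertices of $B$ are mapped from left to right onto the parabola $y=x(x-1)/2$, at heights below $n^2$. The vertex $v_n$ lies horizontally between the ends of $B$, at height $F(0,N)>n^2$. So the outer face becomes good too, and Lemma~\ref{le:planar} shows that we have a strictly-convex drawing.

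\myparagraph{Area bound.} The width is $2N=2(n-1)$. At an integer point of $Q$, the value of $F$ is an integer, and
\[
0\le F(x,0)\le F(x,y)\le F(x,N)\le 3nN^2+n^2N\le4n^3-4n^2 .
\]

\myparagraph{Time complexity.} Only the computation of $\Gamma_m$ needs comment. We store the heights of the vertices, which never change, and the initial widths of the contour edges. An edge keeps its initial width until the step in which it leaves the contour. So step $k$ finds the hinges, $x_{w'}-x_w$, $h$ and the new widths by scanning the edges that leave the contour, and each edge leaves at most once.

Instead of carrying out the stretch, we put a charge of $2p$ on the chosen hinge. After step $m$ we visit the faces from newest to oldest and add, for each face, the charges on its upper path to the charge of its hinge. The final width of a contour edge is its initial width plus its charge. These widths give the $x$-coordinates of $P_0,P_1,\dots,P_m$ in turn. All of this takes $O(n)$ time.\qed

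\subsection{A variant with optimal area}

To prove Theorem~\ref{thm:cubic}, choose an outer face with at most five vertices, which exists by Euler's formula. Let $B$ be a single edge and compute $\Gamma_m$. The contour $C_m$ consists of $(v_1,v_n)$, which has slope $1$, and at most three further edges. These all have slope $-1$: by~(iv), a non-descending one could only be followed by ascending ones, whereas the last edge descends by~(ii). Their widths sum to $N$.

Stretch each of these further edges by $0$, $1$ or $2$ times its width, so that their slopes form a final part of the sequence $-\frac13,-\frac12,-1$. The placement now lies in $[0,4N]\times[0,N]$, and its inner faces are framed by Lemma~\ref{le:stretch}. Apply $\Phi$ with
\[
F(x,y)=24Ny+2y^2-x^2 .
\]
This function is strictly concave along horizontal lines and strictly convex along lines of slope $\pm1$. For an inner face, let $R$ be its whole triangle, so that $\lambda(x)=\max\{a-x,x-b\}$. As $a\ge0$ and $b\le4N$, we have $y\ge(a-b)/2\ge-2N$ on $R$, and so $F_y>0$ there. By Lemma~\ref{le:bend}, the face becomes good.

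An edge $(u,v)$ of $C_m$ with slope $\mu$ gets the slope
\[
24N\mu+2\mu(y_u+y_v)-(x_u+x_v).
\]
From one edge to the next, $\mu$ drops by at least $\frac16$, so the first term drops by at least $4N$. The second term is positive for the first edge and lies in $[-4N,0]$ for the others, so it rises by at most $4N$. The term $-(x_u+x_v)$ strictly drops. Hence $C_m$ becomes strictly concave, the outer face is good, and Lemma~\ref{le:planar} applies. All vertices satisfy $-16N^2\le F\le26N^2$, and the two additional stretches take $O(n)$ time. This proves Theorem~\ref{thm:cubic}.\qed

\section{Conclusions and Open Problems}\label{sec:concl}

Once the inner faces are framed, strict convexity reduces to the signs of a few derivatives of one polynomial. Theorem~\ref{thm:cubic} also answers two questions of~\cite{BGMS}. Area $\Omega(n^4)$ is not necessary, and multiplying the $x$-coordinates by $n$ gives a $4n^2\times42n^2$ grid, which has constant aspect ratio. We leave two questions open.
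\begin{itemize}
\item Does area $O(n^3)$ suffice when an outer face of arbitrary size is prescribed?
\item Does a grid of size $O(n^{3/2})\times O(n^{3/2})$ always suffice?
\end{itemize}

\end{document}
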